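# Time changes of RCD spaces: an exact criterion, and the Han–Sturm theorem for singular weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a criterion for the time change of an RCD(K,N) space by a measurable, possibly vanishing coefficient $a=e^{-2w}$ to be RCD(K′,N′). The criterion is linear in $a$, and it is also necessary when the speed measure is locally finite. It yields the Han–Sturm transformation formula under the sole regularity assumption $e^{-w}\in W^{1,2}_{loc}$, so $w$ may be unbounded on every open set. We find the exact range of $(N,N')$ in which completeness is automatic, and we classify the RCD time changes of $\mathbb R^n$.

## 1. Introduction

Throughout, $(X,d,m)$ is an RCD(K,N) space with $2\le N<\infty$, full support and more than one point. The time change by $w$ keeps the energy $\mathcal E(f)=\int|\nabla f|^2dm$, replaces $m$ by $e^{2w}m$, and multiplies lengths by $e^w$. For $N'\in(N,\infty]$ put
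$$c=\frac{(N-2)(N'-2)}{N'-N}=N-2+\frac{(N-2)^2}{N'-N}.$$

### Previous results

After work of Sturm [S1] and Han [H2] on regular weights, Han and Sturm [HS] obtained the following statement. Let $w$ be locally bounded and continuous a.e., with a measure-valued Laplacian whose singular part is nonpositive. If
$$K'\le e^{-2w}\big(K-c|\nabla w|^2-\Delta_{ac}w\big),\tag{1}$$
then the time change is RCD(K′,N′).

Sturm [S2, §4] allowed variable curvature bounds and zeros of $\varphi=e^{-w}$, for locally Lipschitz $\varphi$ in the local domain of $\Delta$. Braun, Rigoni, Rose and Tewodrose [BRRT], following [CMT], extended the Bakry–Émery transformation rule to tamed base spaces. Their weights are bounded, and a.e. continuous in the metric statements.

On smooth manifolds, completeness for $K'=0$ and $c>N-2>0$ is proved in [CMMR] by a method going back to Fischer-Colbrie. Mondino and Ryborz [MR] compare distributional and synthetic Ricci bounds for continuous nondegenerate metrics and weights of low regularity.

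### Definitions

Let $0\le a\in L^\infty_{loc}(X)$; think of $a=e^{-2w}$. Call a locally Lipschitz function $f$ *admissible* if $a|\nabla f|^2\le1$ a.e. Put
$$d_a(x,y)=\sup\{f(x)-f(y): f\text{ admissible}\}\in[0,\infty],\qquad m_a=1_{\{a>0\}}a^{-1}m .$$
For locally bounded $w$ these are the definitions of [HS]. Let $X_a$ be the set of points all of whose $d_a$-balls have positive $m_a$-measure. Its *components* are the classes of the relation $d_a<\infty$.

We say that *the time change by $a$ is RCD(K′,N′)* if $m_a$ is concentrated on countably many components, and each component $(Y,d_a,m_a)$ is an RCD(K′,N′) space whose Cheeger energy is the time-changed form. The last requirement means:

**(E)** $a>0$ $m$-a.e. on $Y$. Extension by zero identifies $W^{1,2}(Y)$ with
$$\mathcal F_Y=\Big\{g\in W^{1,2}_{loc}(X):\ g=0\text{ a.e. off }Y,\ \int g^2dm_a+\mathcal E(g)<\infty\Big\},$$
and the minimal weak upper gradient on $Y$ is $|Dg|=\sqrt a\,|\nabla g|$.

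Let $\mathcal D$ be the space of compactly supported Lipschitz functions with bounded Laplacian. Unmarked integrals are taken with respect to $m$. Consider two conditions.

**(C)** There is an admissible $r\ge0$ with compact sublevel sets.

**L(K′,N′)** For all $f,\psi\in\mathcal D$ with $\psi\ge0$,
$$\int a\Big[\tfrac12|\nabla f|^2\Delta\psi+\Delta f\,\langle\nabla f,\nabla\psi\rangle+\big(1-\tfrac1{N'}\big)(\Delta f)^2\psi\Big]\ \ge\ K'\int|\nabla f|^2\psi .$$

Condition (C) expresses completeness at infinity, and it holds whenever $a$ is bounded. For locally bounded $w$ it is necessary for the RCD property, by Hopf–Rinow.

### Results

**Theorem 1.** Let $0\le a\in L^\infty_{loc}$, $K'\in\mathbb R$ and $N'\in[N,\infty]$.

(a) If (C) and L(K′,N′) hold, then the time change by $a$ is RCD(K′,N′).

(b) If $1/a\in L^1_{loc}$ and the time change is RCD(K′,N′), then it has exactly one component and L(K′,N′) holds.

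In the next theorem, $\mathrm{Ric}_N\ge k$ means inequality (2) below. It always holds with $k=K$.

**Theorem 2.** Let $\mathrm{Ric}_N\ge k\in L^\infty_{loc}$ and $N'\in(N,\infty]$. Let $0\le\varphi\in W^{1,2}_{loc}$ satisfy
$$k\varphi^2+\tfrac12\Delta\varphi^2-(c+2)|\nabla\varphi|^2\ge K'\tag{H}$$
weakly. That is, $\int(k\varphi^2-(c+2)|\nabla\varphi|^2-K')\psi\ge\int\varphi\langle\nabla\varphi,\nabla\psi\rangle$ for all $0\le\psi\in\mathrm{Lip}_c(X)$. Put $a=\varphi^2$.

(a) The function $a$ is locally bounded and satisfies L(K′,N′). Hence the time change is RCD(K′,N′) if (C) holds.

(b) If $k=K$ and $4c>N-1$, then (C) holds automatically. This covers every $N'$ when $N>7/3$.

(c) Whenever $4c\le N-1$, there is a smooth example with $k=K$, $K'=0$ and $\varphi>0$ whose time change is incomplete.

The hypotheses of [HS] give $\boldsymbol\Delta w\le(K-c|\nabla w|^2-K'e^{2w})m$. Testing with $e^{-2w}\psi$ gives (H) for $\varphi=e^{-w}$. Thus Theorem 2 removes both local boundedness and a.e. continuity of $w$ from [HS]. For constant $K'$ it also removes the Lipschitz and Laplacian regularity required in [S2]. Part (c) shows that the statement in the arXiv version of [HS] needs a completeness hypothesis when $4c\le N-1$.

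On Euclidean space the remaining assumptions are necessary. The next result is a higher-dimensional analogue of Reshetnyak's description of singular surfaces by potentials.

**Theorem 3.** Let $X=\mathbb R^n$, $N=n\ge3$ and $N'\in(n,\infty]$. Let $0\le a\in L^\infty_{loc}$ with $1/a\in L^1_{loc}$. The time change by $a$ is RCD(K′,N′) if and only if $\varphi=\sqrt a$ lies in $W^{1,2}_{loc}$ and satisfies (H) with $k=0$. For $K'=0$, these coefficients are exactly the functions $u^{-2/c}$ with $u$ positive and superharmonic.

**Corollary 4.** Let $(x_i)$ be dense in $\mathbb R^n$, $n\ge 3$, and let $u=\sum_i2^{-i}|x-x_i|^{2-n}$. The time change by $u^{-2/c}$ is RCD(0,N′). For $N'=\infty$ it is nowhere locally compact.

The proofs rest on the linearity of L in the pair $(a,K')$. This lets us regularize $a$ by adding a small positive function, without smoothing it. The main difficulty is to show that no mass is lost in the limit, since $m_a$ need not be locally finite and $d_a$ need not induce the topology of $X$.

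We treat only RCD base spaces and constant $K'$. The results of [HS, BRRT] for more general Dirichlet spaces are not superseded.

## 2. Background

The symbols $\nabla,\Delta,P_t$ refer to $X$. On other spaces we write $D$ for the gradient. We use the calculus of [G1, G2] and the following facts.

**(F1)** $X$ is proper, geodesic and locally doubling. It supports a local Poincaré inequality and has the Sobolev-to-Lipschitz property, also in local form. Distance functions have $|\nabla d(x,\cdot)|=1$ a.e. and satisfy Laplacian comparison [G1].

**(F2)** The heat kernel and its gradient obey Gaussian bounds [JLZ]. In particular, $P_t$ maps $L^1+L^2$ into $L^\infty_{loc}$, and $\|\nabla p_t(x,\cdot)\|_{L^1}\le Ct^{-1/2}$ for $t\le1$. Also $p_t(x,y)$ and $|\nabla_yp_t(x,y)|$ are bounded, uniformly in $t\le1$, on compact sets of pairs with $d(x,y)\ge1$.

**(F3)** Functions in $W^{1,2}_{loc}$ with locally bounded Laplacian are locally Lipschitz [J]. The class $\mathcal T=\{f\in\mathcal D:\Delta f\in W^{1,2}\}$ contains cut-off functions $\chi$ for every compact subset of an open set [AMS, G2]. Using $\chi P_tg$, one sees that $\mathcal T$ is dense in $\mathcal D$ for the graph norm. Likewise, $\mathcal D$ approximates compactly supported Sobolev functions in $W^{1,2}$, preserving nonnegativity and uniform bounds, with supports in a fixed compact set.

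**(F4)** The tangent module has dimension $n\le N$. For $f\in\mathcal T$ put $q=|\nabla f|^2\in W^{1,2}$, $A=\mathrm{Hess}f$ and $z=\Delta f-\operatorname{tr}A$. We write $\mathrm{Ric}_N\ge k$ if
$$-\int\tfrac12\langle\nabla q,\nabla\zeta\rangle-\int\zeta\langle\nabla f,\nabla\Delta f\rangle\ge\int\zeta\Big(kq+|A|^2+\frac{z^2}{N-n}\Big)\tag{2}$$
for all such $f$ and all compactly supported $0\le\zeta\in W^{1,2}\cap L^\infty$. If $n=N$, then $z=0$ and terms with denominator $N-n$ are omitted. Inequality (2) holds with $k=K$ by [H1], and more generally under BE(k,N) by [HS, §2.2].

**(F5)** Let $(Z,d_Z,\mu)$ be complete, separable and infinitesimally Hilbertian, with full support. It is RCD(K′,N′) if and only if it has the Sobolev-to-Lipschitz property, satisfies $\mu(B_R(o))\le Ce^{CR^2}$, and satisfies BE(K′,N′) [AGS2, EKS, CM, L]. The last condition is
$$\int\Big(\tfrac12|Df|^2\Delta_Z\psi-\psi\langle Df,D\Delta_Zf\rangle\Big)d\mu\ge\int\psi\Big(K'|Df|^2+\frac{(\Delta_Zf)^2}{N'}\Big)d\mu$$
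for $f,\psi\in\mathrm{Dom}(\Delta_Z)$ with $\Delta_Zf\in W^{1,2}$, $\psi\ge0$ and $\psi,\Delta_Z\psi\in L^\infty$.

**(F6)** For a conservative, quasi-regular, strongly local Dirichlet form, BE(K′,∞) implies $|DP^Z_tg|\le e^{-K't}P^Z_t|Dg|$ [Sa].

**(F7)** RCD(K′,N′) is stable under pointed measured Gromov convergence [GMS, EKS]. This convergence means that, after isometric embedding in a common space, the base points converge and the measures converge against bounded continuous functions of bounded support. The limit need not be locally compact when $N'=\infty$.

## 3. From (H) to the linear inequality

**Proposition 5.** Under the hypotheses of Theorem 2, $a=\varphi^2$ is locally bounded and satisfies L(K′,N′).

*Proof. Local boundedness.* Put $g=1+a\in L^1_{loc}$ and let $\chi$ be a cut-off equal to 1 on $B(o,2)$. By (H), $\int g\Delta\psi\ge-C\int g\psi$ for $0\le\psi\in\mathcal D$ supported in $\operatorname{supp}\chi$. Take $\psi=\chi p_t(x,\cdot)$ with $x\in B(o,1)$. By (F2), the terms containing derivatives of $\chi$ are bounded, so
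$$\partial_tP_t(\chi g)(x)\ge-CP_t(\chi g)(x)-C\qquad(0<t\le1).$$
Hence $P_t(\chi g)\le C(1+P_1(\chi g))$ on $B(o,1)$. The right side is bounded there. Let $t\to0$.

In particular, (H) extends to nonnegative compactly supported test functions in $W^{1,2}\cap L^\infty$.

*The inequality.* This is the computation of [S1, HS], written in the variable $\varphi$. By (F3) we may take $f\in\mathcal T$. Let $\mathcal L$ be the left side of L(K′,N′). Integration by parts gives
$$\begin{aligned}\mathcal L={}&-\int\tfrac12\langle\nabla q,\nabla(a\psi)\rangle-\int a\psi\langle\nabla f,\nabla\Delta f\rangle-\int\tfrac12\langle\nabla a,\nabla(q\psi)\rangle\\&+\int\psi\Big(\langle\nabla a,\nabla q\rangle-\Delta f\langle\nabla f,\nabla a\rangle-\frac{a(\Delta f)^2}{N'}\Big).\end{aligned}$$
Apply (2) with $\zeta=a\psi$, and (H) with the test function $q\psi$. With $b=\langle\nabla f,\nabla\varphi\rangle$, we get $\mathcal L-K'\int q\psi\ge\int Q\psi$, where
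$$Q=a|A|^2+\frac{az^2}{N-n}+(c+2)q|\nabla\varphi|^2+4\varphi A(\nabla f,\nabla\varphi)-2b\varphi\Delta f-\frac{(\varphi\Delta f)^2}{N'}.$$
Set
$$S=\varphi A+\nabla f\otimes\nabla\varphi+\nabla\varphi\otimes\nabla f-b\,\mathrm{Id},\qquad y=\varphi z-(N-n)b.$$
Expanding the squares gives
$$Q=|S|^2+\frac{y^2}{N-n}+\frac{(N-2)^2b^2}{N'-N}-\frac{(\varphi\Delta f)^2}{N'}+c\big(q|\nabla\varphi|^2-b^2\big).\tag{3}$$
We have $|S|^2\ge(\operatorname{tr}S)^2/n$ and $\operatorname{tr}S+y+(N-2)b=\varphi\Delta f$. Since $c\ge0$, Cauchy–Schwarz gives $Q\ge0$. ∎

**Lemma 6.** Let $N'>N$ and let $r$ be locally Lipschitz. There is a continuous $\theta>0$ that satisfies L(−1,N′) and $\theta|\nabla r|^2\le1$.

*Proof.* Choose cut-offs $\chi_i\in\mathcal T$ with locally finite supports such that the sets $\{\chi_i>0\}$ cover $X$. For $\varphi=\chi_i$ and $k=K$, the left side of (H) is a bounded function. So $\chi_i^2$ satisfies L$(-C_i,N')$ for some $C_i>0$. By linearity, $\theta=\sum\delta_i\chi_i^2$ works for sufficiently small $\delta_i>0$. ∎

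## 4. The first-order structure

In this section $a$ satisfies (C) and L(K′,N′).

**Lemma 7.** The supremum defining $d_a$ may be restricted to a countable family of compactly supported admissible functions. The extended metric $d_a$ is complete and is lower semicontinuous on $X\times X$. Its bounded sets are relatively compact in $X$. Every $f\in\mathrm{Lip}_c(X)$ is $d_a$-Lipschitz, so the $d_a$-topology is finer than that of $X$.

*Proof.* By truncation, bounded admissible functions $f$ suffice. For these, $f\,(1-r/R)_+/(1+\|f\|_\infty/R)$ is admissible, has compact support, and tends to $f$ as $R\to\infty$. A countable family suffices because $C(X)$ is separable for locally uniform convergence.

Lower semicontinuity is clear. The last assertion follows from $a\in L^\infty_{loc}$. The function $r$ is bounded on $d_a$-bounded sets, so these are relatively compact. A $d_a$-Cauchy sequence therefore has a $d$-convergent subsequence, and it converges in $d_a$ by lower semicontinuity. ∎

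In particular, $d_a$-balls are Borel in $X$. So is every $d_a$-closed, $d_a$-separable set, and on such a set the two Borel structures agree.

The next lemma replaces the continuity assumption of [HS].

**Lemma 8.** For $f\in\mathcal D$, the function $v_f=a|\nabla f|^2$ lies in $W^{1,2}(X)$. The $d_a$-slope of $f$ is at most $\sqrt{v_f}$ a.e.

*Proof.* The function $v=v_f$ is bounded and has compact support. Inequality L involves $\psi$ only near $\operatorname{supp}f$. By (F2) and (F3), it therefore applies to $\psi=P_tg$ with $0\le g\in L^2$, and gives
$$\int v\Delta\psi\ge-C\int_{\operatorname{supp}f}(\psi+|\nabla\psi|).$$
Taking $\psi=P_{2t}v$ yields $\mathcal E(P_tv)\le C(1+\mathcal E(P_tv)^{1/2})$. Hence $v\in W^{1,2}$.

Taking $\psi=p_t(x,\cdot)$ yields $\partial_tP_tv\ge-Ct^{-1/2}$ for $t\le1$. So the continuous functions $P_tv+2C\sqrt t$ decrease, as $t\downarrow0$, to an upper semicontinuous representative $\bar v$ of $v$.

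Fix $x$ and $\ell>\sqrt{\bar v(x)}$. Choose $s,M>0$ such that $v\le\ell^2$ and $a\le M^2$ a.e. on $B(x,s)$. Put
$$\tau=\tfrac\ell M(s-d(x,\cdot))_+,\qquad\tilde f=\max\{-\tau,\min\{f-f(x),\tau\}\}.$$
Then $\tilde f/\ell$ is admissible and $\tilde f=f-f(x)$ near $x$. So the $d_a$-slope of $f$ at $x$ is at most $\ell$. ∎

For a base point $o$, write
$$B_R=\{x\in X:d_a(o,x)<R\},\qquad\eta_R=\min\{1,(2-d_a(o,\cdot)/R)_+\}.$$

**Lemma 9.** Let $Y\ni o$ be a separable component on which $a>0$ a.e. and whose bounded subsets have finite $m_a$-measure. Then (E) follows from the property

(∗) Every nonnegative $\ell$-Lipschitz function $g$ on $Y$ with bounded support, extended by zero, lies in $W^{1,2}(X)$ and satisfies $\sqrt a|\nabla g|\le\ell$.

*Proof.* Let $g$ be Lipschitz on $Y$ with bounded support, and let $B\subset Y$ be a ball. Up to an additive constant, $g|_B$ has a nonnegative extension with bounded support and Lipschitz constant arbitrarily close to $\mathrm{Lip}(g|_B)$. By (∗) and locality, $\sqrt a|\nabla g|\le\mathrm{Lip}(g|_B)$ a.e. on $B$. Using a countable base of balls, we see that $\sqrt a|\nabla g|$ is a.e. at most the asymptotic Lipschitz constant of $g$.

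Every $g\in W^{1,2}(Y)$ is an $L^2$-limit of such functions whose asymptotic Lipschitz constants converge to $|Dg|$ in $L^2$ [AGS1]. Convergence in $L^2(Y,m_a)$ implies convergence of the zero extensions in $L^2_{loc}(m)$. By lower semicontinuity, $g\in\mathcal F_Y$ and $\sqrt a|\nabla g|\le|Dg|$.

Conversely, let $g\in\mathcal F_Y$. Truncation and multiplication by $\eta_R$ approximate $g$ in the norm of $\mathcal F_Y$, because $\int g^2|\nabla\eta_R|^2\le R^{-2}\int g^2dm_a$. So we may assume that $g$ is bounded and vanishes off $B_R$.

Choose uniformly bounded $f_j\in\mathcal D$ converging to $g$ in $W^{1,2}(X)$ and a.e. Then $\eta_Rf_j\to g$ in $L^2(Y,m_a)$. By Lemma 8, the slope of $\eta_Rf_j$ on $Y$ is a.e. at most
$$\eta_R\sqrt a|\nabla f_j|+R^{-1}|f_j|\,1_{B_{3R}\setminus B_R}.$$
This converges to $\sqrt a|\nabla g|$ in $L^2(Y,m_a)$. Hence $g\in W^{1,2}(Y)$ and $|Dg|\le\sqrt a|\nabla g|$. ∎

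## 5. Nondegenerate coefficients

We use the semigroup form of Hamilton's estimate (see [BGL]) to control volumes. On the volume growth hypothesis in (F5), see also [P]. We argue directly because uniform bounds are needed in §6.

**Lemma 10.** Let $Z$ be infinitesimally Hilbertian with the Sobolev-to-Lipschitz property. Suppose its heat flow $T_t$ satisfies $|DT_tg|\le e^{\kappa t}T_t|Dg|$ with $\kappa\ge0$. If $0\ne h\in L^2$, $0\le h\le\frac14$ and $0<t\le1$, then $\sqrt{-\log T_th}$ has an $e^\kappa t^{-1/2}$-Lipschitz representative.

*Proof.* Let $0<\delta<\frac1{10}$ and $\Phi(x)=(x+\delta)\log(x+\delta)-\delta\log\delta$. Then $\Phi(0)=0$ and $\Phi\le0$ on $[0,\frac14]$. Put $u=T_th+\delta$. Differentiating $s\mapsto T_s\Phi(T_{t-s}h)$, and then using Cauchy–Schwarz and the gradient estimate, gives
$$-u\log u\ge T_t\Phi(h)-\Phi(T_th)=\int_0^tT_s\Big(\frac{|DT_{t-s}h|^2}{T_{t-s}h+\delta}\Big)ds\ge te^{-2\kappa}\frac{|Du|^2}u .$$
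Hence $|D\sqrt{-\log u}|\le e^\kappa t^{-1/2}$. Apply the Sobolev-to-Lipschitz property to $\sqrt{-\log u}-\sqrt{-\log\delta}\in W^{1,2}$, and let $\delta\downarrow0$. The limit is finite somewhere because $T_th\neq0$. ∎

**Proposition 11.** Theorem 1(a) holds if also $1/a\in L^\infty_{loc}$. In that case $X$ is the only component, and the functions $d_a(y,\cdot)$ are admissible.

*Proof.* By (F1), admissible functions are locally equi-Lipschitz. So $d_a$ is finite and induces the topology of $X$, and $Y=(X,d_a,m_a)$ is proper with full support. A countable supremum of admissible functions is admissible if it is finite. This applies to $d_a(y,\cdot)$.

Any $g$ as in (∗) can be written, with $(y_i)$ dense in $Y$, as
$$g=\sup_i\big(g(y_i)-\ell d_a(y_i,\cdot)\big)_+.\tag{4}$$
So (∗) holds, and Lemma 9 gives (E). If $g\in W^{1,2}(Y)$ has $|Dg|\le1$, then $g$ has a locally Lipschitz representative, which is admissible. Thus $Y$ has the Sobolev-to-Lipschitz property.

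In the rest of this proof, integrals are taken with respect to $m_a$.

*Step 1: the Bakry–Émery condition.* Let $f\in\mathrm{Dom}(\Delta_Y)$ with $f$ and $\Delta_Yf$ bounded. By (E), $\Delta f=\Delta_Yf/a$ locally. By (F3), $f$ agrees on any compact set with an element of $\mathcal D$. By Lemma 8, $v=|Df|^2$ lies in $W^{1,2}_{loc}\cap L^\infty_{loc}\cap L^1(m_a)$. Inequality L now reads
$$-\tfrac12\int\langle Dv,D\psi\rangle+\int\Delta_Yf\,\langle Df,D\psi\rangle+\big(1-\tfrac1{N'}\big)\int(\Delta_Yf)^2\psi\ge K'\int v\psi.\tag{5}$$
By density, it holds for all compactly supported $0\le\psi\in W^{1,2}$.

Let $\xi=\xi_R=(1-r/R)_+$ with $R\ge1$, and put $I=\int\xi^4v^2$ and $J=\int\xi^6|Dv|^2$. The constants below depend on $f$ but not on $R$. Taking $\psi=\xi^6v$ in (5) gives
$$\tfrac12J\le3\sqrt{IJ}+C\big(1+\sqrt I+\sqrt J+I\big),$$
so $J\le C(1+I)$. On the other hand, integration by parts gives
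$$I=-\int f\Big(\xi^4v\,\Delta_Yf+\xi^4\langle Df,Dv\rangle+4\xi^3v\langle Df,D\xi\rangle\Big)\le C\big(1+\sqrt J+\sqrt I\big).$$
So $I$ and $J$ are bounded uniformly in $R$, and $v\in W^{1,2}(Y)$.

Every term of (5) is now continuous in $\psi\in W^{1,2}(Y)$, so (5) holds for all nonnegative such $\psi$. If also $\Delta_Yf\in W^{1,2}(Y)$, integration by parts turns (5) into the inequality in (F5).

For general $f$ as in (F5), let $T_t$ be the heat flow of $Y$. Approximate $f$ by $\int_0^\infty\rho(t)T_tf_j\,dt$, where $f_j$ are truncations of $f$ and $\rho\in C_c^\infty(0,\infty)$ is a probability density concentrating at 0. These functions are bounded and have bounded Laplacian. Letting first $j\to\infty$ and then $\rho\to\delta_0$, they and their Laplacians converge in $W^{1,2}(Y)$. Thus $Y$ satisfies BE(K′,N′).

*Step 2: volume growth.* Differentiating $s\mapsto\int T_s\psi\,|DT_{t-s}g|^2$ gives the usual estimate $|DT_tg|^2\le e^{-2K't}T_t|Dg|^2$. As in Bakry's argument, for $g\in\mathrm{Lip}_c$ it follows that
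$$\Big|\int g\,(T_t\xi_R-\xi_R)\Big|\le\frac{C_t}R\int|Dg|.$$
Letting $R\to\infty$ shows $T_t1=1$.

So (F6) and Lemma 10 apply. For a nonzero $h\in\mathrm{Lip}_c$ with $0\le h\le\frac14$, we get $T_1h\ge\exp(-C(1+d_a(o,\cdot))^2)$. Since $\int T_1h\le\int h<\infty$, the growth condition holds. Now apply (F5). ∎

## 6. Proof of Theorem 1

### Part (a)

We may assume $N'>N$. Indeed, L weakens as $N'$ increases, and (F5) allows us to let $N'\downarrow N$ in the conclusion.

Take $r$ from (C) and $\theta$ from Lemma 6. For $0<\varepsilon\le1$, the coefficient $a_\varepsilon=a+\varepsilon\theta$ satisfies L(K′−ε,N′). It also satisfies (C), with the function $r/\sqrt2$. By Proposition 11, its time change $X^\varepsilon=(X,d^\varepsilon,m^\varepsilon)$ is RCD(K′−ε,N′).

Write $T^\varepsilon_t$ for its heat flow. By (F6), Lemma 10 applies with $\kappa=|K'|+1$. Every compactly supported $a$-admissible $f$ satisfies $a_\varepsilon|\nabla f|^2\le1+C_f\varepsilon$. Hence $d^\varepsilon\uparrow d_a$ pointwise as $\varepsilon\downarrow0$.

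*Step 1: separability.* Let $f\in\mathcal D$ and $v=v_f$. For admissible $g$ with $|g|\le1$,
$$|\nabla(vg)|\le|\nabla v|+\sqrt a|\nabla f|^2.$$
The right side lies in $L^2$ and does not depend on $g$. Every Lebesgue point of $v$ is a Lebesgue point of $vg$.

Apply the pointwise maximal function estimate [HK, Theorem 3.2] to $vg$ with $g(y)=0$, and take the supremum over $g$. We obtain an a.e. finite function $G$ such that
$$v(x)\min\{d_a(x,y),1\}\le d(x,y)\big(G(x)+G(y)\big)$$
for all Lebesgue points $x,y$ of $v$ with $d(x,y)\le1$. So the Lebesgue points in $\{v\ge1/j,\ G\le j\}$ form a $d_a$-separable set.

By (F1) and (F3), countably many sets $\{\nabla f\ne0\}$ with $f\in\mathcal D$ cover $X$ up to a null set. Thus $m_a$ is concentrated on a $d_a$-separable set. By the Lindelöf property, it is concentrated on $X_a$. The set $X_a$ is $d_a$-closed and separable. So it has at most countably many components, each complete and separable with full support.

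Fix a component $Y$ and a point $o\in Y$. Put $B^\varepsilon_R=\{d^\varepsilon(o,\cdot)<R\}\supset B_R$.

*Step 2: uniform volume bounds.* Let $h\in W^{1,2}(X)$ have compact support, with $0\le h\le\frac14$, and suppose $h$ is not a.e. zero on $B_1$. We claim that there are $t\in(0,1]$ and $C$, independent of $\varepsilon$, such that
$$T^\varepsilon_th\ge\exp\big(-C(1+d^\varepsilon(o,\cdot))^2\big).\tag{6}$$
Choose $\delta>0$ and $U\subset B_1$ of positive measure with $h\ge2\delta$ on $U$. Since $m^1\le m^\varepsilon$, the spectral theorem gives
$$\delta^2m^1\big(U\cap\{T_t^\varepsilon h<\delta\}\big)\le\|T^\varepsilon_th-h\|^2_{L^2(m^\varepsilon)}\le t\,\mathcal E(h).$$
So for some small $t$ independent of $\varepsilon$, we have $T^\varepsilon_th\ge\delta$ on a subset of $B_1^\varepsilon$ of positive measure. Lemma 10 then gives (6).

Apply (6) to $h=v_f$, with $f\in\mathcal D$ chosen so that $v_f\le\frac14$ and $v_f$ is not a.e. zero on $B_1$. Since $\int T_t^\varepsilon v_f\,dm^\varepsilon\le\int v_f\,dm^\varepsilon\le\mathcal E(f)$, we obtain
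$$\sup_\varepsilon m^\varepsilon(B^\varepsilon_R)<\infty\qquad\text{for every }R.\tag{7}$$
By monotone convergence, $a>0$ a.e. on $B_R$ and $m_a(B_R)<\infty$. In particular, $m(B_R\setminus Y)=0$.

*Step 3: the energy.* Let $g$ be as in (∗), with $\ell>0$, and write it as in (4). Put
$$g_{j,\varepsilon}=\max_{i\le j}\big(g(y_i)-\ell d^\varepsilon(y_i,\cdot)\big)_+.$$
These functions are uniformly bounded and vanish off $B_R^\varepsilon\subset B_R^1$ for a fixed $R$. They satisfy $\sqrt{a_\varepsilon}|\nabla g_{j,\varepsilon}|\le\ell$. Hence $\mathcal E(g_{j,\varepsilon})\le\ell^2m^\varepsilon(B_R^\varepsilon)$, and by (7) they are bounded in $W^{1,2}(X)$.

Let $\varepsilon\to0$ and then $j\to\infty$. The functions converge a.e., hence weakly in $W^{1,2}(X)$, to the zero extension of $g$. The constraint $\sqrt a|\nabla\cdot|\le\ell$ is closed and convex, so it passes to the limit. This proves (∗), and Lemma 9 gives (E).

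*Step 4: no mass is lost.* We show that for $s>0$ and $R\ge1$,
$$\limsup_{\varepsilon\to0}m^\varepsilon(B^\varepsilon_s\setminus B_{2R})\le C(s)/R.\tag{8}$$
Let $h=(\frac14-d_a(o,\cdot))_+$. By Step 3, $h$ and $\eta_R$ are compactly supported elements of $W^{1,2}(X)$, so they lie in $W^{1,2}(X^\varepsilon)$. Their gradients on $X^\varepsilon$ satisfy
$$\int|Dh|\,dm^\varepsilon=\int a_\varepsilon^{-1/2}|\nabla h|\le m_a(B_1),\qquad|D\eta_R|\le\frac1R+e_\varepsilon,$$
where $e_\varepsilon=\sqrt{\varepsilon\theta}\,|\nabla\eta_R|$. Since $\nabla\eta_R=0$ a.e. on $\{a=0\}$, dominated convergence gives
$$\int e_\varepsilon^2\,dm^\varepsilon=\int\frac{\varepsilon\theta}{a+\varepsilon\theta}|\nabla\eta_R|^2\longrightarrow0.$$

Take $t$ from (6) for this $h$. Using $\eta_Rh=h$ and (F6), we get
$$\begin{aligned}\int(1-\eta_R)T^\varepsilon_th\,dm^\varepsilon&\le\int\eta_R(h-T^\varepsilon_th)\,dm^\varepsilon=\int_0^t\mathcal E(\eta_R,T^\varepsilon_\tau h)\,d\tau\\&\le\frac{e^\kappa m_a(B_1)}R+\|e_\varepsilon\|_{L^2(m^\varepsilon)}\,\mathcal E(h)^{1/2}.\end{aligned}$$
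By (6), $T_t^\varepsilon h$ has a positive lower bound on $B^\varepsilon_s$ that is independent of $\varepsilon$ and $R$. This proves (8).

*Step 5: convergence.* Choose increasing finite sets $S_j\subset Y$ containing $o$, with dense union. Choose $\varepsilon_j\downarrow0$ with $d_a-d^{\varepsilon_j}\le1/j$ on $S_j\times S_j$. Glue $X^{\varepsilon_j}$ to $Y$ by
$$d_Z(x,y)=\min_{p\in S_j}\big[d^{\varepsilon_j}(x,p)+1/j+d_a(p,y)\big],$$
and measure distances between different $X^{\varepsilon_j}$ through $Y$. After completion, this gives a complete separable space $Z\supset Y$ and isometric embeddings $\iota_j:X^{\varepsilon_j}\to Z$. For $y\in Y$,
$$d_Z(\iota_jy,y)\le2d_a(y,S_j)+1/j\to0.$$

Let $F\in C_b(Z)$ have bounded support. Then $F\circ\iota_j$ vanishes off $B_s^{\varepsilon_j}$ for some $s$ independent of $j$. By Step 2 and dominated convergence,
$$\int_{B_{2R}}F\circ\iota_j\,dm^{\varepsilon_j}\to\int_{B_{2R}\cap Y}F\,dm_a.$$
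Estimate (8) controls the rest of the integral. Letting $R\to\infty$, we see that $(X^{\varepsilon_j},o)\to(Y,o)$ in the sense of (F7). So $Y$ is RCD(K′−δ,N′) for every $\delta>0$, and hence RCD(K′,N′) by (F5). ∎

### Part (b)

Let $Y\ni o$ be a component. By (E), the functions $\eta_R1_Y$ lie in $W^{1,2}_{loc}(X)$, with energy at most $m_a(U)/R^2$ on each compact set $U$. They converge to $1_Y$, which therefore has zero gradient. So $Y$ has full measure and is the only component.

By (E), each $f\in\mathcal D$ lies in $\mathrm{Dom}(\Delta_Y)$, with bounded $\Delta_Yf=a\Delta f$ and bounded $|Df|^2=a|\nabla f|^2$. Apply BE(K′,N′) on $Y$ to the heat regularization $T_tf$ and to $0\le\psi\in\mathcal D$. Integrate the term containing $D\Delta_YT_tf$ by parts and let $t\to0$. The result is L(K′,N′). ∎

## 7. Proof of Theorem 2

Part (a) is Proposition 5 combined with Theorem 1(a).

### Part (b)

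Here $c>0$. Replacing $\varphi$ by $\sqrt{1+\varphi^2}$ preserves (H), with $K'+K$ in place of $K'$. Condition (C) for the larger coefficient implies (C) for the smaller one. So assume $\varphi\ge1$.

The function $u=\varphi^{-c}\in W^{1,2}_{loc}$ is bounded, and locally bounded away from zero. Testing (H) with $c\varphi^{-c-2}\psi$ gives, weakly,
$$\Delta u\le cKu-cK'u^p,\qquad p=1+2/c.\tag{9}$$
Put $\Lambda=c|K'|+1$. If $X$ is compact, in particular if $K>0$, then (C) is trivial. Two cases remain.

*Case $K=0$.* Let $\rho=d(o,\cdot)$ and $F(s)=(s\log s)^{-c}$ for $s>1$. We have $F'<0$ and $N-1\le c+1$. With $\tau=\log s$,
$$F''+\frac{N-1}sF'\ge\frac{F_{\tau\tau}+cF_\tau}{s^2}=\frac F{s^2}\Big(\frac{c^2}\tau+\frac{c^2+c}{\tau^2}\Big)\ge cF^p.$$
Let $V=\delta F(\rho)$. For small $\delta>0$, Laplacian comparison gives $\Delta V\ge\Lambda V^p$ on $\{\rho>1\}$, and also $V\le u$ on $\{2\le\rho\le3\}$.

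For $\sigma>0$, the function $W=(V-u-\sigma)_+1_{\{\rho>2\}}$ is Sobolev with compact support. Testing both differential inequalities with $W$ gives
$$\int|\nabla W|^2\le\Lambda\int(u^p-V^p)W\le0.$$
So $W=0$. Hence $\varphi\le C\rho\log\rho$ on $\{\rho\ge2\}$, and a small multiple of $\log\log(\rho+3)$ verifies (C).

*Case $K<0$.* Rescale so that $K=-(N-1)$. Since $4c>N-1$, we can choose $R_0,\mu,\lambda$ such that, with $\beta=(N-1)\coth R_0$,
$$\beta^2/4<\mu<\lambda<c(N-1).$$
Let $F=1$ on $[0,R_0]$. Continue $F$ as the solution of $F''+\beta F'+\mu F=0$ with $F'(R_0)=0$ up to its first zero, and by 0 afterwards. The zero exists because $\beta^2<4\mu$, and $F$ is nonincreasing.

Choose $\delta>0$ with $\Lambda\delta^{2/c}\le c(N-1)-\lambda$. For any $x\in X$, the function $V=\delta F(d(x,\cdot))$ satisfies $\Delta V\ge-\mu V$ on $\{V>0\}$.

We now use Picone's identity. The function $W=(V^2-u^2)_+$ has compact support in $\{V>0\}$, and $u<\delta$ where $W>0$. Test the inequality for $V$ with $W/V$, and test (9) with $W/u$. This gives
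$$\begin{aligned}(\mu-\lambda)\int W&\ge\int\Big\langle\nabla V,\nabla\frac WV\Big\rangle-\int\Big\langle\nabla u,\nabla\frac Wu\Big\rangle\\&=\int_{\{V>u\}}\Big(\Big|\nabla V-\frac Vu\nabla u\Big|^2+\Big|\nabla u-\frac uV\nabla V\Big|^2\Big)\ge0.\end{aligned}$$
So $W=0$, and $u\ge\delta$ on $B(x,R_0)$. Since $x$ is arbitrary, $\varphi$ is bounded and (C) holds.

### Part (c)

The space $(\mathbb R,|\cdot|,e^{(N-1)x}dx)$ is RCD(−(N−1),N). For $\varphi=e^{2x}$, the left side of (H) equals $(N-1-4c)\varphi^2\ge0$. But $d_a(x,y)=\frac12|e^{-2x}-e^{-2y}|$ is incomplete. ∎

## 8. Euclidean space

*Proof of Theorem 3.* Sufficiency follows from Theorem 2, since $n>7/3$. For necessity, Theorem 1(b) gives L(K′,N′). We show that L implies $\varphi\in W^{1,2}_{loc}$ and (H).

By linearity and translation invariance, the smooth positive mollifications $a_\delta$ also satisfy L. Put $\varphi_\delta=\sqrt{a_\delta}$. On $\mathbb R^n$, (2) is an equality with $k=0$. So the computation of Proposition 5 shows that, for smooth $f$ and at every point,
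$$\big(\tfrac12\Delta a_\delta-(c+2)|\nabla\varphi_\delta|^2-K'\big)|\nabla f|^2+Q\ge0.$$
At a given point, choose $\nabla f$ to be a unit vector parallel to $\nabla\varphi_\delta$. Choose the Hessian so that $S=\frac{(n-2)b}{N'-n}\mathrm{Id}$. Then $Q=0$ by (3). Hence $\varphi_\delta$ satisfies (H) pointwise, and
$$(c+2)\int|\nabla\varphi_\delta|^2\psi\le\int\big(\tfrac12a_\delta\Delta\psi-K'\psi\big)\qquad(0\le\psi\in C_c^\infty).$$
So $\varphi_\delta$ is bounded in $W^{1,2}_{loc}$. Weak lower semicontinuity gives $\varphi\in W^{1,2}_{loc}$ and (H).

Now let $K'=0$. If (H) holds, it also holds for $\sqrt{a+\varepsilon}$. By the computation giving (9), $(a+\varepsilon)^{-c/2}$ is superharmonic. The increasing limit $a^{-c/2}$ is finite a.e., so it is superharmonic too.

Conversely, let $u>0$ be superharmonic. Its mollifications $u_\delta$ are superharmonic and locally uniformly bounded away from zero. So $u_\delta^{-1/c}$ satisfies (H), and $u_\delta^{-2/c}$ satisfies L(0,N′). By dominated convergence, so does $a=u^{-2/c}\in L^\infty_{loc}$. We showed above that this implies (H). Finally, $1/a\in L^1_{loc}$, because $u\in L^s_{loc}$ for $s<n/(n-2)$ and $2/c\le2/(n-2)$. ∎

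*Proof of Corollary 4.* The function $u$ is locally integrable, hence superharmonic, and Theorem 3 applies. Let $Y$ be the unique component.

For $N'=\infty$ we have $c=n-2$, so $a\le C_i^2|x-x_i|^2$. Truncations of $C_i^{-1}\log|x-x_i|$ are therefore admissible. Hence $d_a(y,z)\to\infty$ as $z\to x_i$, for every $y\ne x_i$.

Apply Fubini's theorem in polar coordinates around each $x_i$, using the countable family of Lemma 7. For a.e. $y$ and every $i$, the segment $[y,x_i)$ has three properties:

- the function $a^{-1/2}$ is locally integrable on it;
- almost all of its points lie in $Y$;
- the $d_a$-distance between two of its points is at most the integral of $a^{-1/2}$ between them.

So the segment is a $d_a$-continuous curve in $Y$. For any $s>0$, it contains a point $z_i$ with $d_a(y,z_i)=s$.

Pass to a subsequence with $x_i\to y$. Then $z_i\to y$ in $\mathbb R^n$, so the only possible $d_a$-limit point of $(z_i)$ is $y$, which is at distance $s$. Hence the closed $s$-ball around $y$ is not compact. Such points $y$ are dense in $Y$, and $s$ is arbitrary. ∎
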